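\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}
\begin{titlepage}
\begin{center}{\large{\bf Optimal Bounds on the Scaling Violation of the Proton Structure Function}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .3in

The ratio $R(q)=F_2(x,qQ_0^2)/F_2(x,Q_0^2)$ is studied at small $x$ in the leading order dipole picture, for an arbitrary colour field of the proton. For all quark masses the exponent $\delta=\partial\ln F_2/\partial\ln Q^2$ is proved to obey
\[
F_L/F_2\le\delta\le1-F_L/F_2,\qquad |\partial\delta/\partial\ln Q^2|\le\delta(1-\delta).
\]
For massless quarks the departure from a power law is measured by $R(q)R(1/q)$, and the best possible upper and lower bounds on this product are found for every $q$. The exponent can fall by at most $(1+2G)/(2+20G)=0.13937\ldots$ per unit of $\ln Q^2$, where $G$ is Catalan's constant. The same method gives, for all masses,
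\[
F_L/F_2\le\frac{6-4G}{1+10G}=0.22994\ldots
\]
This constant is optimal, and replaces the value $0.27139$ which follows from positivity of the dipole cross section alone.
\end{titlepage}

Power laws describe the proton structure function well at small $x$, and they have often been read as a sign of self-similarity. Ref.~[1] assumed a renormalization group equation for $F_2$ and obtained $F_2\propto x^{-\lambda(Q^2)}$ and $R=q^{-(D_A-\gamma x)}$, where $q=Q^2/Q_0^2$. There the anomalous dimension $D_A=3/2$ came from a statistical model and $\gamma$ was adjusted to data. Self-similar parametrizations have been fitted to the HERA data in [2,3] and are reviewed in [4]. These approaches do not say which exponents are possible, or how large the error of a power law can be.

The strongest model independent answers known to us within the dipole picture [5] are due to Ewerz and Nachtmann [6] and to Ewerz, von Manteuffel and Nachtmann [7]. From the non-negativity of the dipole cross section they obtained numerical bounds on $R$, correlated bounds for three values of $Q^2$, and the bound $F_L/F_2\le0.27139$. The HERA data lie close to the last of these [8]. Niedziela and Prasza\l owicz [9] found that particular saturation models reach only about $0.22$. We shall strengthen the bounds by using the fact that the cross section is built from unitary Wilson lines. The resulting positivity in momentum space is known, and Giraud and Peschanski [10] used it to test dipole models. The new results here are the inequalities which it implies for the structure functions.

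Our assumptions are the following. The photon splits into a $q\bar q$ pair with the lowest order wave function. Each quark crosses the proton at a fixed transverse position $\mathbf b$ and is rotated by a Wilson line $V(\mathbf b)\in SU(N_c)$ [11]. The field $V$ has an arbitrary probability distribution, with $V-1$ square integrable in the mean. This distribution depends on one energy variable and not otherwise on $Q^2$ or on the momentum fraction $z$ of the quark. We call the energy variable $x$. If it is taken to be $W$, as advocated in [6], then $R$ and $\delta$ are to be taken at fixed $W$.

With a bar denoting the average over fields, unitarity gives
\[
\sigma(\mathbf r)=2\int d^2b\,\Big[1-\frac1{N_c}{\rm Re}\,\overline{{\rm tr}\,V(\mathbf b+\mathbf r)V^\dagger(\mathbf b)}\Big]
=\frac1{N_c}\int d^2b\;\overline{\|V(\mathbf b+\mathbf r)-V(\mathbf b)\|^2},
\]
where $\|A\|^2={\rm tr}\,AA^\dagger$. Plancherel's theorem and an average over the direction of $\mathbf r$ then give
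\begin{equation}
\sigma(r)=\int_0^\infty[1-J_0(kr)]\,d\mu(k),\qquad d\mu\ge0. \label{pos}
\end{equation}
Only (\ref{pos}) will be used, with $0<F_2<\infty$, and $\mu$ may depend on the flavour. The results therefore also cover leading order $k_T$ factorization in the high energy limit, with any non-negative unintegrated gluon distribution.

Unitarity puts no further restriction on ratios of structure functions. To see this, take $V={\rm diag}(e^{i\epsilon\chi},e^{-i\epsilon\chi},1,\ldots)$ with $\chi(\mathbf b)$ real, smooth and rapidly decreasing. Then
\[
\|V(\mathbf b+\mathbf r)-V(\mathbf b)\|^2=2\epsilon^2[\chi(\mathbf b+\mathbf r)-\chi(\mathbf b)]^2\,[1+O(\epsilon^2)]
\]
uniformly in $\mathbf b$ and $\mathbf r$. As $\epsilon\to0$ all ratios tend to those computed with $d\mu\propto|\hat\chi(\mathbf k)|^2d^2k$. Thus every $\mu$, including a point mass, is approached up to normalization by unitary fields. We call a bound optimal when it is attained or approached by some $\mu$ with massless quarks.

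\vskip .2in
{\large\bf The Structure Functions:}
\vskip .1in

Up to corrections of relative order $x$, the dipole formulae [5,6] for $F_2=F_T+F_L$ are
\begin{align*}
F_T&=\frac{N_cQ^2}{8\pi^4}\sum_fe_f^2\int_0^1\!dz\!\int\! d^2r\,\Big[\Big(1-\frac p2\Big)wK_1^2(r\sqrt w)+m^2K_0^2(r\sqrt w)\Big]\sigma(r),\\
F_L&=\frac{N_cQ^2}{8\pi^4}\sum_fe_f^2\int_0^1\!dz\!\int\! d^2r\;sp^2K_0^2(r\sqrt w)\,\sigma(r).
\end{align*}
Here $m=m_f$, $s=Q^2/4$, $p=4z(1-z)$ and $w=m^2+sp$. We introduce a Feynman parameter $\zeta$ and put
\[
v=\zeta(1-\zeta),\qquad c=m^2+vk^2,\qquad D=w+vk^2=c+sp,\qquad \eta=m^2/w .
\]
Thus $0\le p,\eta\le1$ and $0\le v\le1/4$. Angular brackets denote integration of $z$ and $\zeta$ over $[0,1]$, and a subscript restricts the integration to one variable.

The Fourier transform of $K_0(r\sqrt w)$ is $2\pi/(l^2+w)$, so that $\int d^2r\,K_0^2J_0(kr)=\pi\av{1/D}_\zeta$. Using also $wK_1^2=\frac12\nabla^2K_0^2-wK_0^2$ for $r>0$ and integrating by parts, we get
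\[
\int d^2r\,K_0^2(1-J_0)=\frac{\pi k^2}2\av{\frac{2v}{wD}}_\zeta,\qquad
\int d^2r\,wK_1^2(1-J_0)=\frac{\pi k^2}2\av{\frac{1-2v}D}_\zeta .
\]
This leads to the standard impact factor representation [12,13],
\begin{equation}
(F_T,F_L)=\frac{N_cQ^2}{16\pi^3}\sum_fe_f^2\int k^2d\mu(k)\;(T,L), \label{rep}
\end{equation}
\begin{equation}
T=\av{\frac{(1-p/2)(1-2v)+2v\eta}{D}},\qquad L=\av{\frac{2vp(1-\eta)}{D}}. \label{TL}
\end{equation}

We shall need two identities. The variable $a=|1-2z|$ is uniform on $[0,1]$ and $p=1-a^2$. Integrating $d(a\phi)/da$, and doing the same for $\zeta$, we find
\begin{align}
\av{\phi}_z&=2\av{(1-p)\,\partial_p\phi}_z&&\text{if $\phi=0$ at $p=0$}, \label{ip}\\
\av{\phi}_\zeta&=\tfrac12\av{(1-4v)\,\partial_v\phi}_\zeta&&\text{if $\phi=0$ at $v=0$}. \label{iv}
\end{align}

We first determine the analytic form of the $Q^2$ dependence. With $N=(1-p/2)(1-2v)+2vp>0$ we have
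\begin{equation}
T+L=\av{\frac ND}+\av{\frac{2vm^2(1-p)}{wD}}. \label{sum}
\end{equation}
The second term is present only for $m>0$. In it we write $1/(wD)=\int_0^1d\theta\,(c_\theta+sp)^{-2}$ with $c_\theta=m^2+\theta vk^2$, and apply (\ref{ip}) to $\phi=p/(c_\theta+sp)$. This gives
\begin{equation}
T+L=\av{\frac N{c+sp}}+m^2\int_0^1d\theta\av{\frac{vp}{c_\theta\,(c_\theta+sp)}}. \label{poles}
\end{equation}
The right side is a superposition of simple poles at negative $s$ with positive residues. Hence, for all quark masses,
\begin{equation}
F_2(x,Q^2)=\int_0^\infty\frac{Q^2}{Q^2+M^2}\,d\rho_x(M^2),\qquad d\rho_x\ge0. \label{st}
\end{equation}
In other words $F_2/Q^2$ is a Stieltjes function [14]. Mass representations with two propagators and off-diagonal terms of opposite sign are familiar from generalized vector dominance [15]. What we need from (\ref{st}) is that it has one propagator and a positive weight. The next three consequences follow by standard arguments for Stieltjes functions; see [16] for related uses of positivity in field theory.

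Let $E$ denote the mean with respect to the normalized integrand of (\ref{st}) at $Q_0^2$, and let $\omega=M^2/(Q_0^2+M^2)\in(0,1)$. A prime on $\delta$ denotes $\partial/\partial\ln Q^2$, and a subscript $0$ the value at $Q_0^2$. Direct calculation gives
\[
\delta_0=E\omega,\qquad \delta_0'=2E\omega^2-\delta_0-\delta_0^2,\qquad R(q)=E\,\frac q{q-(q-1)\omega}.
\]
Since $\delta_0^2\le E\omega^2\le\delta_0$, we have at every $Q^2$
\begin{equation}
0<\delta<1,\qquad|\delta'|\le\delta(1-\delta). \label{run}
\end{equation}
The function averaged in $R$ is convex in $\omega$. Bounding it by its tangent at $\delta_0$ and by its chord, we get for all $q>0$
\begin{equation}
\frac q{q-(q-1)\delta_0}\le R(q)\le1+(q-1)\delta_0. \label{R}
\end{equation}

In particular $1<R<q$ for $q>1$, which is already strictly stronger than the bounds of [6,7]. Those bounds admit a cross section concentrated at one value of $r$. For massless quarks this gives $F_2\propto\xi^2U(\xi)$ with $\xi=Qr$, where
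\[
U(\xi)=\xi^2\int_0^{1/4}\frac{2\,du}{\sqrt{1-4u}}\,\big[u(1-2u)K_1^2(\xi\sqrt u)+4u^2K_0^2(\xi\sqrt u)\big].
\]
At small $\xi$ one has $U=\frac23+\frac2{15}\xi^2\ln^2\xi+O(\xi^2\ln\xi)$, so that $R>q$. At large $\xi$ one has $\xi^2U=C_1+C_2\xi^{-2}+O(\xi^{-4})$ with $C_1,C_2>0$, because $(1-2u)/\sqrt{1-4u}=1+O(u^2)$. Then $R<1$. Both possibilities are excluded by (\ref{pos}).

Further values of $F_2$ narrow the range quickly. Suppose that $F_2$ and $\tilde F_2$ are both of the form (\ref{st}) and agree at distinct points $Q_1,\ldots,Q_n>0$. Both are analytic in ${\rm Re}\,Q>0$ and positive on the real axis, and their imaginary parts have the sign of ${\rm Im}\,Q$. Their quotient therefore avoids $(-\infty,0]$. It follows that $\tanh[\frac14\ln(F_2/\tilde F_2)]$ is analytic in this half plane, is bounded by one, and vanishes at each $Q_j$. Repeated use of the Schwarz lemma gives
\begin{equation}
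\Big|\ln\frac{F_2(x,Q^2)}{\tilde F_2(x,Q^2)}\Big|\le4\,{\rm artanh}\prod_{j=1}^n\frac{|Q-Q_j|}{Q+Q_j}. \label{np}
\end{equation}
For example, if two models agree at $Q^2=1,4,16$ and $64$ GeV$^2$, the product at $9$ GeV$^2$ is $1/154$ and they differ there by less than $3\%$. A power $(Q^2)^\delta$ with $0<\delta<1$ is itself of the form (\ref{st}). Hence the case $n=2$ bounds the error of a power law drawn through two points.

We next show that $F_L$ keeps the exponent away from both $0$ and $1$. After differentiating we choose units in which $s=1$. By (\ref{poles}), $s$ times the second term of (\ref{sum}) increases with $s$. Also $L\le\av{2vp(c+p)/D^2}$. Therefore
\[
\partial_s[s(T+L)]-L\ge\av{\frac{(1-p/2)(1-2v)c-2vp^2}{D^2}}.
\]
Identity (\ref{ip}) with $\phi=p/D$ reads $\av{(2-3p)c/D^2}_z=\av{p^2/D^2}_z$. With its help the right side becomes
\[
\av{\frac{(1-6v)p^2}{2D^2}}+\av{\frac{(1-2v)pc}{D^2}}.
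\]
The second term is positive. The first is non-negative by Chebyshev's integral inequality, since $1-6v$ and $D^{-2}$ both decrease with $v$ and $\av{1-6v}_\zeta=0$. Thus $\partial_s[s(T+L)]\ge L$.

For the other side put $g=2vp/(wD)$, so that $L=\av{pg}$. Identity (\ref{iv}) with $\phi=v/D$ reads
\begin{equation}
\av{\frac{1-4v}{D^2}}_\zeta=\av{\frac{2v}{wD}}_\zeta. \label{id}
\end{equation}
We differentiate (\ref{sum}), drop the positive contribution from the derivative of $1/D$ in its second term, and use $N\ge(1-p/2)(1-4v)$ and (\ref{id}). This gives
\[
-\partial_s(T+L)-L\ge\av{g\Big[1-\frac{3p}2+\eta(1-p)\Big]}=\av{\frac{gp(1-p)}D}\ge0 .
\]
The equality is (\ref{ip}) with $\phi=pg$, for which $\partial_p\phi=g(1+\eta-p/D)$. Inserted in (\ref{rep}), the two inequalities say that $\partial F_2/\partial\ln Q^2$ lies between $F_L$ and $F_2-F_L$. Hence, for all quark masses,
\begin{equation}
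\boxed{\ \frac{F_L}{F_2}\le\delta\le1-\frac{F_L}{F_2}\ }. \label{slope}
\end{equation}
A non-zero $F_L$ thus forces a minimum amount of scaling violation.

We now find the largest possible departure from a power law for massless quarks. Put $u=z(1-z)$ and $t=\ln(Q^2/k^2)$, and define
\[
\Phi_2(t)=Qk\,(T+L),\qquad\Phi_L(t)=Qk\,L,\qquad I(t)=\av{\frac1{ue^{t/2}+ve^{-t/2}}}.
\]
The averages for $\Phi_L$ and $\Phi_2$ differ from $I$ by the numerators $8uv$ and $(1-2u)(1-2v)+8uv$. By (\ref{rep}), $F_{2,L}$ are superpositions of $e^{t/2}\Phi_{2,L}(t)$ with a common positive weight which does not depend on $Q$.

Write $\hat I(\nu)=\int e^{i\nu t}I(t)\,dt$. The $t$ integral gives $\pi u^{-1/2-i\nu}v^{-1/2+i\nu}/\cosh\pi\nu$, and the $z$ and $\zeta$ integrals are Beta functions. An extra factor $u$ multiplies the result by $(\frac12-i\nu)/(4-4i\nu)$, and an extra factor $v$ by the complex conjugate. In this way one recovers the known transforms [12,13]
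\begin{equation}
\hat I=\frac{\pi^2\sinh\pi\nu}{\nu\cosh^2\pi\nu},\qquad
\hat\Phi_2=\frac{11+12\nu^2}{16(1+\nu^2)}\,\hat I,\qquad
\hat\Phi_L=\frac{1+4\nu^2}{8(1+\nu^2)}\,\hat I. \label{ft}
\end{equation}
The transform of $t/[2\cosh(t/2)]$ is $i\nu\hat I$, and that of $\frac12e^{-|t|}$ is $1/(1+\nu^2)$. Therefore
\begin{equation}
\Phi_2=\frac{12I-H}{16},\qquad\Phi_L=\frac{4I-3H}8, \label{ker}
\end{equation}
where
\[
I(t)=\int_{|t|}^\infty\frac{y\,dy}{2\cosh(y/2)},\qquad H(t)=\int_0^\infty e^{-y}\,\frac{I(t+y)+I(t-y)}2\,dy .
\]
Let $G=\sum_{n\ge0}(-1)^n(2n+1)^{-2}=0.915965\ldots$. Expanding in powers of $e^{-y}$, after one integration by parts in the case of $H$, we get
\[
I(0)=4G,\qquad H(0)=4G-\sum_{n\ge0}\frac{(-1)^n}{(n+3/2)^2}=8G-4 .
\]
Together with $I''(0)=-\frac12$ and $H''=H-I$ this gives
\begin{equation}
\Phi_2(0)=\frac{1+10G}4,\qquad\Phi_2''(0)=-\frac{1+2G}8,\qquad\Phi_L(0)=\frac{3-2G}2. \label{val}
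\end{equation}

The main step is to show that $I$ and $\Phi_2$ are positive mixtures of centred Gaussians. The product formulae for $\sinh$ and $\cosh$ give
\[
\hat I(\nu)=\pi^3\prod_{n\ge1}\left[\frac{1+\nu^2/n^2}{1+\nu^2/(n-\frac12)^2}\cdot\frac1{1+\nu^2/(n-\frac12)^2}\right].
\]
Apart from a positive constant, $\hat\Phi_2$ is the same product with the numerator $1+\nu^2$ replaced by $1+12\nu^2/11$. Since $11/12>1/4$, every factor in both products has the form
\[
\frac{1+\nu^2/A}{1+\nu^2/B}=\frac BA+\Big(1-\frac BA\Big)\int_0^\infty Be^{-B\alpha}e^{-\alpha\nu^2}d\alpha,\qquad0<B<A\le\infty .
\]
As a function of $\nu^2$ this is the Laplace transform of a probability measure. By the continuity theorem for Laplace transforms, so is each infinite product. The limiting measure has no atom at $\alpha=0$, since the transforms (\ref{ft}) vanish at infinity. They are also integrable, so the Fourier transform may be inverted under the $\alpha$ integral. Hence for $\varphi=I$ and for $\varphi=\Phi_2$ there is a probability measure $P$ on $(0,\infty)$ with
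\[
\varphi(t)=\varphi(0)\int e^{-\tau t^2}dP(\tau).
\]
We apply the Cauchy--Schwarz inequality, and then Chebyshev's inequality to the decreasing functions $e^{-\tau t^2}$ and $e^{-\tau y^2}$ of $\tau$. For all real $t$ and $y$ this gives
\begin{equation}
\sqrt{\varphi(t+y)\varphi(t-y)}\ge\varphi(0)\int e^{-\tau(t^2+y^2)}dP(\tau)\ge\frac{\varphi(t)\varphi(y)}{\varphi(0)}. \label{key}
\end{equation}

Take $\varphi=\Phi_2$, $t=\ln(Q_0^2/k^2)$ and $y=\ln q$. Multiply (\ref{key}) by $e^{t/2}$ and sum over $k$ and flavours with the weight of (\ref{rep}). The right side becomes $F_2(x,Q_0^2)\Phi_2(y)/\Phi_2(0)$. By the Cauchy--Schwarz inequality the left side is at most $[F_2(x,qQ_0^2)F_2(x,Q_0^2/q)]^{1/2}$. In the other direction (\ref{R}) gives $R(q)R(1/q)\le1+\delta_0(1-\delta_0)(q-1)^2/q$. Hence, for massless quarks and all $q>0$,
\begin{equation}
\boxed{\ \left[\frac{4\,\Phi_2(\ln q)}{1+10G}\right]^2\le R(q)\,R(1/q)\le\frac{(1+q)^2}{4q}\ }. \label{main}
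\end{equation}
A pure power law has $R(q)R(1/q)=1$. The upper bound holds for all masses.

Both sides of (\ref{main}) are optimal for every $q$. The lower bound is attained when $\mu$ is a point mass at $k=Q_0$. For the upper bound, (\ref{ker}) gives $\Phi_2\sim\frac43|t|e^{-|t|/2}$ at large $|t|$. A point mass at $k\to0$ therefore gives $R\to1$, and one at $k\to\infty$ gives $R\to q$. If the two contribute equally at $Q_0^2$, then $R\to(1+q)/2$, which saturates the bound. Other proportions saturate the upper bounds in (\ref{run}) and (\ref{R}).

Expanding the lower bound in (\ref{main}) to second order in $\ln q$ and using (\ref{val}), we obtain
\begin{equation}
\delta'\ge-\kappa,\qquad\kappa=\frac{1+2G}{2+20G}=0.13937\ldots \label{kap}
\end{equation}
Integrating twice, with $\delta'\le\frac14$ from (\ref{run}), we get the power law with its error:
\begin{equation}
q^{\delta_0}\,e^{-\frac\kappa2\ln^2q}\le R(q)\le q^{\delta_0}\,e^{\frac18\ln^2q}. \label{law}
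\end{equation}
By the examples just given, neither constant can be reduced. Heavy quarks are easily included. The value of $\delta'$ for a sum is the weighted mean of the values for its parts, plus the variance of their exponents. If massive flavours supply a fraction $f_h$ of $F_2$, then (\ref{run}) and (\ref{kap}) give $\delta'\ge-(1-f_h)\kappa-f_h/4$.

Inequality (\ref{key}) also gives the maximum of $F_L/F_2$. Take $\varphi=I$. Since an arithmetic mean is at least the geometric mean, the definition of $H$ gives $H(t)/I(t)\ge H(0)/I(0)$. By (\ref{ker}), $\Phi_L/\Phi_2$ is a decreasing function of $H/I$, so it is largest at $t=0$. For $m=0$ we thus have from (\ref{val})
\begin{equation}
\frac LT\le\frac{6-4G}{14G-5}=0.29860\ldots \label{LT}
\end{equation}

It remains to prove (\ref{LT}) for $m>0$. We again set $s=1$. If $m^2>3$, then $\eta>3/4$. Since $(1-p/2)(1-2v)\ge v$, the ratio of the integrands in (\ref{TL}) is at most $(1-\eta)/(\frac12+\eta)<\frac15$, and (\ref{LT}) holds.

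If $0<m^2\le3$, we compare with a massless quark at a larger $k$. Along a curve $(1+m^2)(k^2+4+4m^2)={\rm const}$, the derivative with respect to $m^2$ is
\[
{\cal D}=\frac\partial{\partial m^2}-\beta\frac\partial{\partial k^2},\qquad\beta=8+\frac{k^2}{1+m^2}.
\]
We have ${\cal D}w=1$ and ${\cal D}D=1-\beta v$. As $v\le\frac14$ and $w\le1+m^2$,
\[
{\cal D}L=-\av{\frac{2vp^2}{wD^2}\Big[2-8v+vk^2\Big(\frac1w-\frac1{1+m^2}\Big)\Big]}\le0 .
\]
For the transverse part,
\[
{\cal D}T=\av{\frac{[(1-p/2)(1-2v)+2v\eta](\beta v-1)}{D^2}+\frac{2v(1-\eta)}{wD}} .
\]
In the term $-(1-p/2)(1-2v)/D^2$ we use (\ref{id}) to replace $(1-2v)/D^2$ by $2v/(wD)+2v/D^2$. The terms with denominator $wD$ then add up to $g/2-2v\eta/(wD)$. For $m>0$ the function $g$ vanishes at $p=0$, and (\ref{ip}) gives
\[
\av{\frac g2}=\av{(1-p)\Big[\frac{2v\eta}{wD}-\frac{2v(1-\eta)}{D^2}\Big]} .
\]
Hence ${\cal D}T=\av{2vX/D^2}$ with
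\[
X=\Big(1-\frac p2\Big)\Big[\frac\beta2(1-2v)-1\Big]+\eta\Big(\beta v-1-\frac{pD}w\Big)-(1-p)(1-\eta).
\]
Now $p/w\le1/(1+m^2)$, so that $pD/w\le p+(\beta-8)v$. Together with $\beta\ge8$ this gives
\[
X\ge(1-p/2)(3-8v)-1+p+\eta(8v-2p).
\]
The right side is linear in $v$. At $v=\frac14$ it equals $p/2+2\eta(1-p)\ge0$. At $v=0$ it equals $2-p/2-2p\eta$, which is non-negative because $p\eta\le m^2/(1+m^2)\le\frac34$. Thus ${\cal D}T\ge0$.

It follows that $L/T$ does not decrease when the curve is followed towards $m=0$. The curve ends at $k_*^2=k^2+m^2(k^2+8+4m^2)>0$, and $T$ and $L$ tend to their massless values there by dominated convergence. This proves (\ref{LT}) for every $m$ and $k$. By (\ref{rep}) we have, for all quark masses,
\begin{equation}
\boxed{\ \frac{F_L}{F_2}\le\frac{6-4G}{1+10G}=0.22994\ldots\ } \label{FL}
\end{equation}
Equality holds for massless quarks and a point mass at $k=Q$.

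The bound (\ref{FL}) involves one kinematic point, so it does not depend on the choice between $x$ and $W$. It lies $15\%$ below the bound of [6,7]. It shows that no choice of colour field can raise the model values of [9] appreciably. The central values of the H1 data for $3.5\le Q^2\le20$ GeV$^2$ were found in [8] to be close to the older bounds, though with sizeable errors. A confirmed value above $0.23$ would exclude every model satisfying our assumptions. The prediction $F_L=0.27F_2$ defended in [17] allows a $z$ dependent cross section and lies outside them.

We return finally to the two power laws of [1]. The exponent proposed there, $\delta=\gamma x-3/2$ with $\gamma=1.5/0.0398$, is negative for $x<0.0398$. It contradicts (\ref{run}) wherever our assumptions apply. A fractal reading of the exponent is nevertheless possible, by a familiar scaling argument. An idealized self-affine field has $\sigma\propto r^{2h}$ with $0<h<1$, that is $d\mu\propto k^{-2h-1}dk$. For massless quarks (\ref{rep}) and (\ref{ft}) then give the known relations [12]
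\[
\delta=1-h,\qquad\frac{F_L}{F_2}=\frac{2\delta(1-\delta)}{2+3\delta(1-\delta)} .
\]
The limits $\delta\to0$ and $\delta\to1$ show that the coefficient of $F_L$ is optimal on both sides of (\ref{slope}). A self-affine surface over the transverse plane has $D_T=2$ and is conventionally assigned the dimension $D_F=3-h$ [18]. With this convention $R=q^{D_A}$, where $D_A=D_F-D_T$ lies between $0$ and $1$.

For the dependence on $x$, let $\lambda(Q^2)$ be the mean of $-\partial\ln F_2/\partial\ln x$ over the interval from $\ln x_1$ to $\ln x_2>\ln x_1$. At both ends $\ln R$ lies between $0$ and $\ln q$. Hence
\begin{equation}
|\lambda(Q^2)-\lambda(Q_0^2)|\le\frac{|\ln q|}{\ln(x_2/x_1)} .
\end{equation}
A law $x^{-\lambda(Q^2)}$ with a rising exponent, such as that measured in [19], can therefore hold within this picture only over a finite range of $\ln x$.

To summarize, the assumed power law for $R$ has been replaced by inequalities which hold for every colour field and contain no model parameter. The results (\ref{run})--(\ref{np}), (\ref{slope}) and (\ref{FL}) hold for all quark masses. The lower bounds in (\ref{main})--(\ref{law}) are proved for massless quarks. The constants in (\ref{slope}), (\ref{main})--(\ref{law}) and (\ref{FL}) cannot be improved without further information on the proton. All are statements about the leading order dipole picture. They do not include finite energy [20] or next-to-leading order [21] corrections to the photon impact factor, or valence quarks, so a violation in the data would show that effects beyond this picture are needed.

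\vskip .2in
{\bf References}:-

\noindent [1] A Study on the Structure of the Proton, arXiv:hep-ph/0603156.

\noindent [2] T. La\v{s}tovi\v{c}ka, Eur. Phys. J. C 24 (2002) 529.

\noindent [3] S. Shoeibi Mohsenabadi, S. Atashbar Tehrani and F. Taghavi-Shahri, Int. J. Mod. Phys. A 38 (2023) 2350136.

\noindent [4] A. Jahan, arXiv:2606.29226.

\noindent [5] N. N. Nikolaev and B. G. Zakharov, Z. Phys. C 49 (1991) 607; A. H. Mueller, Nucl. Phys. B 415 (1994) 373.

\noindent [6] C. Ewerz and O. Nachtmann, Phys. Lett. B 648 (2007) 279.

\noindent [7] C. Ewerz, A. von Manteuffel and O. Nachtmann, Phys. Rev. D 77 (2008) 074022.

\noindent [8] C. Ewerz, A. von Manteuffel, O. Nachtmann and A. Sch\"oning, arXiv:1201.6296.

\noindent [9] M. Niedziela and M. Prasza\l owicz, arXiv:1502.03114.

\noindent [10] B. G. Giraud and R. Peschanski, arXiv:1604.01932; R. Peschanski, arXiv:1607.06311.

\noindent [11] L. McLerran and R. Venugopalan, Phys. Rev. D 49 (1994) 2233; I. Balitsky, Nucl. Phys. B 463 (1996) 99.

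\noindent [12] S. Catani, M. Ciafaloni and F. Hautmann, Nucl. Phys. B 366 (1991) 135; S. Catani and F. Hautmann, Nucl. Phys. B 427 (1994) 475.

\noindent [13] J. R. Forshaw and D. A. Ross, Quantum Chromodynamics and the Pomeron (Cambridge University Press, 1997).

\noindent [14] R. L. Schilling, R. Song and Z. Vondra\v{c}ek, Bernstein Functions (de Gruyter, Berlin, 2012).

\noindent [15] G. Cvetic, D. Schildknecht, B. Surrow and M. Tentyukov, Eur. Phys. J. C 20 (2001) 77.

\noindent [16] P. Raman, arXiv:2603.28454.

\noindent [17] D. Schildknecht, arXiv:1204.5647.

\noindent [18] B. Mandelbrot, The Fractal Geometry of Nature (Freeman, San Francisco, 1982).

\noindent [19] C. Adloff et al., Phys. Lett. B 520 (2001) 183.

\noindent [20] M. Bertilsson, T. Lappi, H. M\"antysaari and X.-B. Tong, arXiv:2601.07302.

\noindent [21] H. H\"anninen, H. M\"antysaari and J. Penttala, arXiv:2604.09071.

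\end{document}
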